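\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pin}{\mathcal{P}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\uh}{\widehat{u}}

\title{Spectral estimation at any dynamic range: the limits of the Whittle approximation, with an application to prewhitening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Whittle approximation, estimating a log-spectrum amounts to recovering a signal in white noise. Leakage is known to spoil this picture when the spectrum has a large dynamic range. We determine how much of the damage is unavoidable. For Gaussian time series and lattice random fields, we obtain the minimax risk over Sobolev balls of log-spectra as a joint function of the sample size and the radius, so that the dynamic range may be exponential in the length of the series. For a series of length $n$ and smoothness between $1/2$ and $3/2$, the white noise risk is correct, constant included, whenever it is $o(n^{-1/4})$. Beyond this point it is too optimistic, and a new leakage term determines the risk. Below smoothness $1/2$, no estimator is uniformly consistent. Above $3/2$, leakage costs nothing until the radius is of order $n$. The lower bounds apply to every use of the exact Gaussian likelihood. The rates are attained by a single frequency domain estimator, which alternates prewhitening and tapering, needs no knowledge of the smoothness or the radius, and runs in nearly linear time.
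\end{abstract}

\section{Introduction}

Whittle (1953) proposed to replace the Gaussian likelihood of a stationary series $X_1,\ldots,X_n$ with spectral density $f$ by the criterion
\begin{equation}\label{eq:whittle}
K_n(f)=\frac1n\sum_{j=1}^n\left(\frac{|J_n(\omega_j)|^2}{f(\omega_j)}+\log f(\omega_j)\right),\qquad \omega_j=\frac{2\pi j}{n},
\end{equation}
where $J_n(\omega)=n^{-1/2}\sum_t X_te^{it\omega}$. This treats the periodogram ordinates as independent exponential variables. The information about $u=\log f$ is then the same at every frequency and for every $f$, as it would be if $u$ were observed in white noise. A large literature confirms this picture. Sharp risk bounds of the type found by Pinsker (1980) for white noise were obtained for spectra by Efromovich and Pinsker (1981), Golubev (1993) and Soulier (2001). Golubev, Nussbaum and Zhou (2010) proved asymptotic equivalence of the experiments. In these results the class of spectral densities is held fixed as $n$ grows.

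In practice the picture is upset by leakage: power from the peaks of $f$ hides its troughs. The classical remedies are prewhitening (Blackman and Tukey, 1958) and tapering (Thomson, 1982; Dahlhaus and K\"unsch, 1987). Dahlhaus (1988, 1990) justified tapering in a framework where the peaks grow polynomially with $n$, and Karnik, Romberg and Davenport (2022) gave finite sample bounds for multitaper estimators. Subba Rao and Yang (2021) identified what (\ref{eq:whittle}) leaves out of the Gaussian likelihood, namely the linear predictions of the series outside the sample. They observed that the omission matters more as the spectrum becomes more peaked, and proposed frequency domain criteria which restore it. Their bounds involve norms of the autoregressive and moving average coefficients, which can be exponentially large in the size of $u$.

This work leaves two questions open. How large can the dynamic range be before the Gaussian likelihood itself falls short of what the Whittle approximation promises? And can a frequency domain method keep up with the Gaussian likelihood all the way? The aim of this paper is to answer both.

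Suppose that $u$ lies in a Sobolev ball of smoothness $s$ and radius $R\geq1$. The ratio $\max f/\min f$ can then be as large as $e^{cR}$. For $1/2<s<3/2$ and $R\le n$, we show that the minimax squared error in $u$ is of the exact order
\begin{equation}\label{eq:intro}
\left(\frac{R}{n^{s}}\right)^{2/(2s+1)}+\left(\frac{R^{3}}{n^{2s}}\right)^{2/(3-2s)}.
\end{equation}
The first term is the white noise risk, and the second is the price of leakage. Whatever the value of $s$ in this range, the two terms cross when both equal $n^{-1/4}$. Before the crossing, the white noise risk is correct even in its constant. Uniformly consistent estimation is possible if and only if $R=o(n^{2s/3})$, whereas the Whittle approximation predicts $R=o(n^s)$. As far as we know, neither the second term nor the attainability of the first over this range of radii has been established before.

In Section \ref{sec:risk} we state these results for lattice fields of any dimension, together with the results for smaller and larger $s$. We also describe the quantity which replaces the sample size in the Gaussian likelihood when the spectrum is peaked.

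In Section \ref{sec:est} we define the estimator. It estimates $u$ coarsely, removes the estimate by filtering, and repeats at a finer resolution. Repeated prewhitening is an old practical device. The tapers are of the type studied by Zhurbenko (1986), and the final resolution is selected by the method of Lepski (1990). What we add is a way to carry out the iteration with filters that are accurate in relative terms, and a proof that it is optimal. In Section \ref{sec:sample} we obtain its sampling properties. The key is a contraction inequality which holds for all admissible filters at once, so that the same data can be used in every pass.

The proofs for Sections \ref{sec:est}--\ref{sec:sample} are in Appendix \ref{app:A}, and those of the minimax theorems are in Appendix \ref{app:B}.

\section{The Gaussian likelihood at a large dynamic range}\label{sec:risk}

\subsection{Preliminaries}

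Let $\{X_t;t\in\mathbb Z^d\}$ be a real, zero mean, stationary Gaussian field with spectral density $f(\omega)=\sum_r\Ex[X_0X_r]e^{ir\cdot\omega}$. It is observed on a cube with $N=n^d$ points. After a translation, the cube contains $\{|t|\le n'\}$, where $n'=\lfloor(n-1)/2\rfloor$ and $|\cdot|$ is the maximum norm. We write $\Gamma(f)$ for the covariance matrix of the field on a given finite set of sites. Integrals over the torus, the measure $|I|$ of a set, and $\|\cdot\|_2$ refer to the uniform probability measure.

For an array $y$, let $\F y(\omega)=\sum_ty_te^{it\cdot\omega}$. A function $b(\omega)=\sum_kb_ke^{ik\cdot\omega}$ acts as the filter $(b\star y)_t=\sum_kb_ky_{t-k}$. It has degree at most $L$ if $b_k=0$ for $|k|>L$. A \emph{polynomial} always means a real, even trigonometric polynomial, unless stated otherwise.

Let $e_0=1$ and $e_k=\sqrt2\cos(k\cdot\omega)$, where $k$ runs over one member of each pair $\pm k\ne0$. Expand $u=\log f=\sum_k\theta_ke_k$, and put $a_k=(1+|k|)^s$. The class $\Cl(s,R)$ consists of the continuous $u$ with
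\[
\|u\|_{H^s}^2=\sum_ka_k^2\theta_k^2\le R^2 .
\]
We study the minimax risk
\[
\M_n(s,R)=\inf_{\uh}\sup_{u\in\Cl(s,R)}\Ex\|\uh-u\|_2^2 .
\]

The Whittle likelihood assigns information $N/2$ to each $\theta_k$. Our benchmark is therefore the model in which each $\theta_k$ is observed with independent $N(0,2/N)$ noise. By the theorem of Pinsker (1980), its minimax risk is asymptotic to
\begin{equation}\label{eq:pinsker}
\Pin_n(s,R)=\frac2N\sum_k\lambda_k,\qquad \lambda_k=(1-\kappa a_k)_+,\qquad \frac2N\sum_ka_k(\kappa^{-1}-a_k)_+=R^2 ,
\end{equation}
where the last equation defines $\kappa$. This is also the maximum risk of the linear estimator with weights $\lambda_k$. Define
\begin{eqnarray*}
m_W=(R^2N)^{1/(2s+d)},&&\rho_W=R^2m_W^{-2s}=(m_W/n)^d,\\
m_L=(n/R)^{1/(1+d/2-s)},&&\rho_L=R^2m_L^{-2s}=n^2m_L^{-d-2},
\end{eqnarray*}
the second line for $s<1+d/2$ only. Comparing sums with integrals gives $\kappa^{-1/s}\asymp m_W$ and $\Pin_n\asymp\rho_W$. For $d=1$, $\rho_W$ and $\rho_L$ are the two terms of (\ref{eq:intro}).

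\subsection{Motivation}

The Whittle likelihood itself breaks down at a very modest dynamic range.

\begin{example}[An exponential model]\label{ex:exp}\rm
Let $d=1$ and $f_\theta(\omega)=e^{\theta\cos\omega}$, $\theta\ge0$ (Bloomfield, 1973). Suppose the true value is $\theta_0\le n$. The Fej\'er kernel formula gives, at every Fourier frequency,
\[
\Ex|J_n(\omega_j)|^2\ge\frac1n\int\sin^2(n\lambda/2)f_{\theta_0}(\lambda)\ge cn^{-3/2}e^{\theta_0},
\]
as is seen by keeping only $|\lambda|\le n^{-1/2}$. Take the $\omega_j$ nearest to $\pi$. With probability tending to one, $|J_n(\omega_j)|^2\ge n^{-2}e^{\theta_0}$ and $K_n(f_0)\le ne^{\theta_0}$. The logarithmic term in (\ref{eq:whittle}) sums to zero, so $K_n(f_\theta)\ge n^{-3}e^{\theta_0+\theta/2}$. Hence the Whittle estimator is at most $8\log n$, however large $\theta_0$ is.

In contrast, Theorem \ref{thm:risk} below gives mean squared error $O(n^{-1}\log n)$ for all $\theta_0\le cn$, without knowledge of the model.
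\end{example}

Thus a great deal of leakage can be removed. The next two theorems say how much.

\subsection{The minimax risk}

\begin{theorem}[The minimax rate at every radius]\label{thm:rate}
Fix $d\ge1$ and $s>0$. The following hold for all $n\ge n_0$ and $R\geq1$, where $n_0$ and all constants depend only on $s$ and $d$.
\begin{itemize}
\item[(i)] If $s<d/2$, then $\M_n(s,R)\asymp R^2$.
\item[(ii)] If $d/2<s<1+d/2$, then $\M_n(s,R)\asymp\rho_W+\rho_L$ for $R\le n$, and $\M_n(s,R)\asymp R^2$ for $R\ge n$.
\item[(iii)] If $s>1+d/2$, then $\M_n(s,R)\asymp\rho_W$ for $R\le cn$, and $\M_n(s,R)\asymp R^2$ for $R\ge Cn$.
\end{itemize}
The rates in (ii) and (iii) are attained by the estimator $\uh$ of Section \ref{sec:est}, which does not depend on $s$ or $R$ and costs $O(N\log^3N)$ operations.
\end{theorem}
\noindent PROOF. See Appendix \ref{app:B}. \hfill$\Box$

\vspace{2mm}
A risk of order $R^2$ is that of the estimator $0$. In (i), therefore, no sample size is of any help, even for a fixed ball, although the white noise risk tends to zero.

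To compare the two terms in (ii), let $m_*=n^{(d+2)/(2d+2)}$. The definitions give
\begin{equation}\label{eq:cross}
\frac{\rho_L}{\rho_W}=\Big(\frac{m_W}{m_L}\Big)^{2s},\quad
\Big(\frac{m_W}{m_L}\Big)^{1+d/2-s}=\Big(\frac{m_W}{m_*}\Big)^{d+1},\quad
\Big(\frac{m_W}{m_*}\Big)^{d}=\rho_W\,n^{d^2/(2d+2)} .
\end{equation}
The terms thus cross at the level $n^{-d^2/(2d+2)}$, which does not depend on $s$. Below this level there is no loss at all.

\begin{theorem}[When the Whittle approximation gives the exact risk]\label{thm:sharp}
Let $R=R_n\ge1$.
\begin{itemize}
\item[(i)] If $d/2<s<1+d/2$, then
\[
\frac{\M_n(s,R)}{\Pin_n(s,R)}\longrightarrow
\begin{cases}1&\text{if }\ n^{d^2/(2d+2)}\,\Pin_n(s,R)\to0,\\
\infty&\text{if }\ n^{d^2/(2d+2)}\,\Pin_n(s,R)\to\infty.\end{cases}
\]
\item[(ii)] If $s>1+d/2$ and $R=o(n)$, then $\M_n(s,R)/\Pin_n(s,R)\to1$.
\end{itemize}
\end{theorem}
\noindent PROOF. See Appendix \ref{app:B}. \hfill$\Box$

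\subsection{The local sample size}

The lower bounds come from one function. Let $P_1,\ldots,P_N$ be an orthonormal basis, in $L^2(f)$, of the span of the $e^{it\cdot\omega}$ with $t$ in the observed cube. Define
\[
\K(\omega;f)=\sum_{j=1}^N|P_j(\omega)|^2=\sup_P\frac{|P(\omega)|^2}{\int|P|^2f},
\]
where the supremum is over this span. This is the reciprocal of the Christoffel function, which underlies the estimator of Capon (1969). Observe that $\int f\K=N$. The following elementary lemma shows that $f\K$ acts as a frequency dependent sample size. The Whittle approximation replaces it by the constant $N$.

\begin{lemma}\label{lem:K}
(i) For bounded, real and even $e$, the Fisher information for $\theta$ in the model $fe^{\theta e}$ is at most $\frac12\int e^2f\K$ at $\theta=0$.
(ii) If $g\ge f$, the Kullback--Leibler divergence of the sample under $g$ from the sample under $f$ is at most $\frac14\{\int(g-f)\K\}^2$.
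\end{lemma}
\noindent PROOF. The matrix $\Gamma(f)^{-1}\Gamma(h)$ has the same eigenvalues as $(\int P_j\overline{P_{j'}}h)_{j,j'}$. The information is $\frac12\tr\{[\Gamma(f)^{-1}\Gamma(fe)]^2\}$, so (i) is Bessel's inequality. For $h=g-f$ the eigenvalues $x_j$ are nonnegative and sum to $\int(g-f)\K$. The divergence is $\frac12\sum\{x_j-\log(1+x_j)\}\le\frac14\sum x_j^2$, which gives (ii). \hfill$\Box$

\vspace{2mm}
A filter of length $n$ can isolate a band of width $1/m$ only to precision $e^{-cn/m}$ (compare Slepian, 1978). In a trough of that width whose log-depth is well above $n/m$, the local sample size is therefore negligible. Changing the bottom of the trough changes $u$ by $(n/m)^2m^{-d}$ in squared norm, and goes unnoticed. The narrowest such trough that has size $R$ in $H^s$ has $m\asymp m_L$. This is the origin of $\rho_L$.

\section{A new frequency domain estimator}\label{sec:est}

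The resolution levels $m$ and $L$ are always powers of two. Let $u_{[1]}$ be the part of $u$ with $|k|\le1$, and for $L\geq 2$ let $u_{[L]}$ be the part with $L/2<|k|\le L$. Put $u_{\le m}=\sum_{L\le m}u_{[L]}$ and $u_{>m}=u-u_{\le m}$.

The construction has two parameters, $\eta\in(0,1/20]$ and an integer $Q\ge8$. We set $\ell=\lfloor\eta n\rfloor$ and consider $1\le m\le n^{3/4}$. In this section, the next, and Appendix \ref{app:A}, the constants $c,C$ depend only on $d$. The phrase ``$n$ large'' means larger than a number depending only on $d,\eta,Q$.

\subsection{Prewhitening filters}

Given an estimate $v$ of $u$, we would like to filter the data by $e^{-v/2}$. The filter must be shorter than the sample. It must also be accurate in \emph{relative} terms, since $e^{-v/2}$ varies over many orders of magnitude. Truncating its Fourier series does not achieve this, so we approximate one scale at a time.

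Let $c_0=3^{-d/2}/100$. Suppose $v=\sum_{L\le m}v_L$, where $v_L$ is a polynomial of degree at most $L$. Define
\[
\mathrm{cost}(v)=\sum_{L\le m}L^{1+d/2}\|v_L\|_2,\qquad
p_L=\Big\lceil8\Big\{(3L)^{d/2}\|v_L\|_2+\frac{c_0\ell}{m}\Big\}\Big\rceil .
\]
Let $T_L$ be the polynomial of degree $Lp_L$ which interpolates $e^{v_L}$ on the regular grid with $(2Lp_L+1)^d$ points, and put $T[v]=\prod_{L\le m}T_L$. Both $\mathrm{cost}(v)$ and $T[v]$ refer to the given decomposition.

\begin{lemma}\label{lem:filter}
If $n$ is large and $\mathrm{cost}(v)\le c_0\ell$, then $T[v]$ has degree at most $\ell$ and
\[
\|T[v]e^{-v}-1\|_\infty\le Ne^{-c_0\ell/m}.
\]
\end{lemma}
\noindent PROOF. See Appendix \ref{app:A}. \hfill$\Box$

\subsection{Tapers and smoothed periodograms}

Let $h=2\pi/(Qm)$, and let $\mathcal G$ be the grid $h\mathbb Z^d$ on the torus. We write $\avg$ for the average over its $(Qm)^d$ points. For $\nu\in\mathcal G$ and $0\le i\le3$ define the bands
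\[
I_i(\nu)=\{\omega:|\omega-\nu|\le(i+1/2)h\}.
\]
Put $p=\lceil\pi/h\rceil$ and $q=\lfloor\ell/p\rfloor$. Let $\mu$ be the $q$-fold convolution of the uniform distribution on $\{-p,\ldots,p\}$. It is supported in $[-\ell,\ell]$, and $|\F\mu(x)|\le2^{-q}$ for $h\le|x|\le\pi$.

For $i=0,1,2$, convolve $\mu$ with the indicator of $\{|t|\le n'+(3i-5)\ell\}$, and let the taper $w_i$ be the $d$-fold tensor power of the result. Then $0\le w_i\le1$ and $\sum_tw_{i,t}^2\asymp N$. Moreover, $w_{i+1}=1$ within distance $\ell$ of the support of $w_i$, and all sites within distance $\ell$ of the support of $w_1$ are observed.

Since $q\ge c\ell h$, there is a $\gamma=\gamma(d,\eta,Q)>0$ such that, for $n$ large,
\begin{equation}\label{eq:tau}
\sup_{|x|\ge h}|\F w_i(x)|\le\tau\quad\text{and}\quad Ne^{-c_0\ell/m}\le\tau,\qquad\text{where }\ \tau=e^{-\gamma n/m}.
\end{equation}
Define the smoothed tapered periodograms
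\[
S_i(y;\nu)=\frac{1}{|I_i(\nu)|\sum_tw_{i,t}^2}\int_{I_i(\nu)}|\F(w_iy)|^2 .
\]
Each $S_i^{1/2}$ is a seminorm in $y$, and $S_i$ has mean one for white noise. The estimator uses only $S_1$. The other two enter through the following deterministic inequality, which says that a short filter acts locally in frequency.

\begin{lemma}\label{lem:local}
Let $i\in\{0,1\}$. For every array $y$ and every polynomial $b$ of degree at most $\ell$,
\[
S_i(b\star y;\nu)^{1/2}\le C\sup_{I_{i+1}(\nu)}|b|\;S_{i+1}(y;\nu)^{1/2}+\tau\|b\|_\infty\|w_{i+1}y\|_{\ell^2}.
\]
\end{lemma}
\noindent PROOF. See Appendix \ref{app:A}. \hfill$\Box$

\subsection{Iterated prewhitening}

For an even function $y$ on $\mathcal G$, let $\Pi_my=\sum_{|k|\le m}\avg(ye_k)\,e_k$. These $e_k$ are orthonormal on the grid. Hence $\Pi_m$ reproduces polynomials of degree at most $m$, and $\|\Pi_my\|_2^2\le\avg y^2$. One \emph{pass} at resolution $m$ replaces $v$ by
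\begin{equation}\label{eq:pass}
v^+=v+\Pi_m\log S_1(a\star X;\cdot),\qquad a=T[-v/2].
\end{equation}

Take $\eta=1/20$. The constants $Q$, $c_1$ and $C_1$ below depend only on $d$, and are fixed in the proof of Theorem \ref{thm:risk}. Let $m_n$ be the largest power of two not exceeding $c_1m_*$, and put
\[
\sigma_m^2=(m^d+\log n)/N.
\]
\begin{enumerate}
\item Set $\uh_{1/2}=0$. For $m=1,2,4,\ldots,m_n$, start from $v=\uh_{m/2}$, make $\lceil(d+1)\log_2n\rceil$ passes at resolution $m$, and call the result $\uh_m$. The decomposition used for $v$ is $v_L=\uh_L-\uh_{L/2}$ for $L<m$, and $v_m=v-\uh_{m/2}$.
\item If an iterate at resolution $m$ is undefined or has cost above $c_0\ell$, stop, and set $\uh_L=\uh_{m/2}$ for all $L\ge m$.
\item Return $\uh=\uh_{\widehat m}$, where $\widehat m$ is the smallest $m\ge1$ such that $\|\uh_m-\uh_L\|_2\le4C_1\sigma_L$ for all $m\le L\le m_n$.
\end{enumerate}
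The stopping rule guarantees that, for any data,
\begin{equation}\label{eq:trust}
\|\uh_m\|_2\le n\quad\text{and}\quad\|\uh_L-\uh_m\|_2\le nm^{-1-d/2}\qquad(L\ge m\geq1).
\end{equation}
Passes made at a resolution which leakage does not permit can therefore do only limited harm. This is what makes adaptation possible.

\section{The sampling properties of iterated prewhitening}\label{sec:sample}

The results of this section hold for an arbitrary continuous log-spectrum. They involve
\[
\beta_m=\sum_{L>m}(L/m)^{d/2}\|u_{[L]}\|_2,\qquad
\D_m=\sum_{L\geq1}L^{d/2}\min(L,m)\|u_{[L]}\|_2 .
\]
The first is an approximation error, which we also use for $m=1/2$. It satisfies $\|u_{>m}\|_2\le\beta_m$ and $\|u_{>m}\|_\infty\le Cm^{d/2}\beta_m$. The second measures the length of filter needed to whiten the field at resolution $m$.

\subsection{The effect of one pass}

\begin{theorem}[Contraction]\label{thm:pass}
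There is a $\gamma'=\gamma'(d,\eta,Q)>0$ with the following property. Suppose $n$ is large and $m^{1+d/2}\beta_m\le\gamma'n$. Then, on an event of probability at least $1-n^{-d-3}$,
\[
\|v^+-u_{\le m}\|_2\le\frac CQ\|v-u_{\le m}\|_2+C_Q(\beta_m+\sigma_m)
\]
simultaneously for all polynomials $v$ of degree at most $m$ with $\mathrm{cost}(v)\le c_0\ell$ and $m^{1+d/2}\|v-u_{\le m}\|_2\le\gamma'n$. The constant $C_Q$ depends only on $d$ and $Q$.
\end{theorem}
\noindent PROOF. See Appendix \ref{app:A}. \hfill$\Box$

\vspace{2mm}
The event does not depend on $v$, so $v$ may be computed from the same data. The condition on $v$ is weak. It allows $e^v$ to be wrong by a factor $e^{cn/m}$.

\subsection{The risk of the estimator}

\begin{theorem}[An oracle inequality]\label{thm:risk}
There is a $c_2=c_2(d)>0$ such that, for $n$ large, every continuous $u$ and every $1\le m\le m_n$ with $\D_m\le c_2n$,
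\[
\Ex\|\uh-u\|_2^2\le C\Big\{\min_{1\le L\le m}(\beta_L^2+\sigma_L^2)+n^2m^{-d-2}\,\mathbf 1(m<m_n)\Big\}.
\]
\end{theorem}
\noindent PROOF. See Appendix \ref{app:A}. \hfill$\Box$

\begin{remark}\rm
The constants do not involve $\max f$ or $\min f$. In Example \ref{ex:exp} we have $\D_m=\theta_0/\sqrt2$ and $\beta_m=0$ for all $m\geq1$. Taking $m=m_n$ gives the bound stated there.
\end{remark}

\subsection{The computational cost}

The factors $T_L$, their product and the filtered data are computed by the fast Fourier transform. The statistic $S_1$ is a lag window estimator applied to a tapered array, so it is obtained at all $\nu\in\mathcal G$ in the same way. Within one resolution only the factor $T_m$ changes. There are $O(\log n)$ resolutions, each needing $O(\log n)$ transforms of size $O(N)$. The total is $O(N\log^3N)$ operations, counting $\exp$ and $\log$ as single operations.

\section{Concluding remarks and discussion}

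We have separated the leakage which is an artefact of the periodogram from the leakage which is inherent in a finite sample. The first kind already ruins the Whittle estimator when the log-spectrum has size $\log n$, but iterated prewhitening removes it. The second kind leaves the minimax risk unchanged until the white noise risk reaches $n^{-d^2/(2d+2)}$, and determines it afterwards. Over the classes in Theorem \ref{thm:rate}(ii) and (iii), the exact Gaussian likelihood cannot improve on the rate of a frequency domain method of nearly linear cost.

Some cases remain open. We do not treat $s=d/2$. For $s=1+d/2$, the same proofs give the rate $\rho_W$ for $R\le cn/\log n$ and the rate $R^2$ for $R\ge Cn$. We have not described the transition at $R\asymp n$ in Theorem \ref{thm:rate}(iii), or the limiting ratio at the crossing in Theorem \ref{thm:sharp}. The estimator which attains the exact constant uses $s$ and $R$.

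The constants in our construction are chosen for the proofs, and we report no simulations. We assume exact arithmetic, and a spectrum with a large dynamic range can only be seen in data recorded to a corresponding precision. Finally, the argument uses the fact that scalar filters commute. Vector valued series will need a new idea.

\appendix

\section{Proof of results in Sections \ref{sec:est} and \ref{sec:sample}}\label{app:A}

\noindent{\bf PROOF of Lemma \ref{lem:filter}} Put $V_L=(3L)^{d/2}\|v_L\|_2\ge\|v_L\|_\infty$. The degree of $T[v]$ is at most
\[
\sum_{L\le m}Lp_L\le8\cdot3^{d/2}\mathrm{cost}(v)+16c_0\ell+2m\le\ell .
\]
The Taylor polynomial $\sum_{j\le p_L}v_L^j/j!$ has degree at most $Lp_L$. Since $p_L\ge8V_L$, it differs from $e^{v_L}$ by at most $e^{V_L}(e/8)^{p_L}\le e^{V_L-p_L}$. Interpolation on a grid of at most $N$ points has norm at most $N^{1/2}$ in the supremum norm, by the Cauchy--Schwarz inequality. Therefore
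\[
\|T_Le^{-v_L}-1\|_\infty\le2N^{1/2}e^{2V_L-p_L}\le2N^{1/2}e^{-c_0\ell/m}.
\]
Multiplying the $O(\log n)$ factors gives the result. \hfill$\Box$

\vspace{2mm}
\noindent{\bf PROOF of Lemma \ref{lem:local}} The tapers are nested, so $w_i(b\star y)=w_i\{b\star(w_{i+1}y)\}$. With $F=\F(w_{i+1}y)$, its Fourier transform is
\[
\F w_i*(bF\mathbf 1_{I_{i+1}})+\F w_i*(bF\mathbf 1_{I_{i+1}^c}).
\]
Convolution with $\F w_i$ is multiplication by $w_i\in[0,1]$ on the lattice. So the first term has $L^2$ norm at most $\|bF\mathbf 1_{I_{i+1}}\|_2$. By (\ref{eq:tau}), the second is at most $\tau\|b\|_\infty\|F\|_2$ at each point of $I_i$. The normalising factors of $S_i$ and $S_{i+1}$ agree up to a constant, which completes the proof. \hfill$\Box$

\subsection{Some auxiliary lemmas}

\begin{lemma}\label{lem:sup}
If $b$ is any trigonometric polynomial of degree at most $L$, then $\avg\,\sup_{I_3(\nu)}|b|^2\le C(1+Lh)^d\|b\|_2^2$.
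\end{lemma}
\noindent PROOF. Let $x=\min(h,1/L)$. On an interval of length $x$, a smooth function satisfies $\sup|\phi|^2\le2x^{-1}\int|\phi|^2+2x\int|\phi'|^2$, with Lebesgue measure. Applying this in each coordinate gives
\[
\sup_{I_3(\nu)}|b|^2\le Cx^{-d}\sum_{\alpha\in\{0,1\}^d}x^{2\sum\alpha_j}\int_{I_3(\nu)}|\partial^\alpha b|^2 .
\]
Average over $\nu$, using the bounded overlap of the bands and $\|\partial^\alpha b\|_2\le L^{\sum\alpha_j}\|b\|_2$. \hfill$\Box$

\vspace{2mm}
Put $V=\gamma n/(10m)$. Choose $\gamma'\le c_0\eta/2$ so small that the conditions of Theorem \ref{thm:pass} imply
\[
\|u_{>m}\|_\infty\le V,\qquad\|g\|_\infty\le V,\qquad\text{where }\ g=u_{\le m}-v .
\]
Call a quantity \emph{negligible} if it is $O(N^Ce^{3V}\tau)$. Since $n/m\ge n^{1/4}$, a negligible quantity is at most $e^{-V}/N$ for $n$ large. Define
\[
r_\nu=\sup_{I_3(\nu)}|u_{>m}|,\qquad\Delta_\nu=\sup_{I_3(\nu)}|g-g(\nu)| .
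\]
Lemma \ref{lem:sup}, applied to each $u_{[L]}$ and to the partial derivatives of $g$, gives
\begin{equation}\label{eq:osc}
(\avg r_\nu^2)^{1/2}\le C\beta_m,\qquad(\avg\Delta_\nu^2)^{1/2}\le CQ^{-1}\|g\|_2 .
\end{equation}

We compare the filtered data with the unobserved field $Y^*=e^{-u_{\le m}/2}\star X$. It has spectral density $e^{u_{>m}}$ and does not depend on $v$. Write $S_i^*(\nu)=S_i(Y^*;\nu)$ and $M=(nh)^d$.

\begin{lemma}\label{lem:ideal}
Suppose $\|u_{>m}\|_\infty\le V$ and $n$ is large. With probability at least $1-n^{-d-3}$ the following hold.
\begin{itemize}
\item[(i)] $|(b\star X)_0|^2\le CN\int|b|^2f$ for every $b$ in the real span of the functions $e^{ik\cdot\omega}$ and $e^{ik\cdot\omega}e^{-u_{\le m}/2}$, $|k|\le2n$.
\item[(ii)] $\frac14e^{-r_\nu}\le S_i^*(\nu)\le4e^{r_\nu}$ for all $\nu\in\mathcal G$ and $i=0,1,2$.
\item[(iii)] $\avg\{(S_1^*(\nu)^{1/2}-1)^2\,\mathbf 1(r_\nu\le1)\}\le C(\beta_m^2+Q^d\sigma_m^2)$.
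\end{itemize}
\end{lemma}
\noindent PROOF. (i) The supremum of $|(b\star X)_0|^2/\int|b|^2f$ over a fixed real linear space is chi-squared, here with $O(N)$ degrees of freedom. So (i) fails with probability at most $e^{-N}$.

(ii) Write $S_i(y;\nu)=y'Ay$, with $A$ real, symmetric and nonnegative definite. Then $\tr A=1$ and $\|A\|\le C/M$. Let $U=I_3(\nu)\cup I_3(-\nu)$. The quantity $\tr\{A\Gamma(\mathbf 1_{U^c})\}$ is the mean of $S_i$ under the spectral density $\mathbf 1_{U^c}$. By (\ref{eq:tau}) it is at most $\tau^2$. Since
\[
e^{-r_\nu}(1-\mathbf 1_{U^c})\le e^{u_{>m}}\le e^{r_\nu}+e^V\mathbf 1_{U^c},
\]
we have, in the order of symmetric matrices,
\begin{equation}\label{eq:sandwich}
e^{-r_\nu}A-\tau^2I\le A^{1/2}\Gamma(e^{u_{>m}})A^{1/2}\le e^{r_\nu}A+e^V\tau^2I .
\end{equation}
Now $S_i^*(\nu)=\sum_jx_j\xi_j^2$, where the $x_j$ are the ordered eigenvalues of the middle matrix and the $O(N)$ variables $\xi_j$ are independent standard normal. Let $\alpha_j$ be the ordered eigenvalues of $A$, and $W=\sum\alpha_j\xi_j^2$. By Weyl's monotonicity theorem, $S_i^*(\nu)$ lies between $e^{-r_\nu}W$ and $e^{r_\nu}W$, up to an error $e^V\tau^2\sum\xi_j^2$. This error is negligible except with probability $e^{-N}$. Bernstein's inequality gives $P(|W-1|>1/2)\le2e^{-cM}$. As $M$ grows at least like a power of $n$, a union bound proves (ii).

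(iii) Let $\mathcal N=\{\nu:r_\nu\le1\}$ and $\Phi^2=\sum_{\nu\in\mathcal N}(S_1^*(\nu)^{1/2}-1)^2$. For $\nu\in\mathcal N$, (\ref{eq:sandwich}) gives $|\Ex S_1^*(\nu)-1|\le Cr_\nu+1/N$ and $\var S_1^*(\nu)\le C/M$. Since $|x^{1/2}-1|\le|x-1|$,
\[
\Ex\Phi^2\le C\sum_\nu(r_\nu^2+1/M).
\]
Let $A'$ be the matrix of the form $\sum_{\nu\in\mathcal N}S_1(y;\nu)$. Bounded overlap gives $\|A'\|\le C/M$. Repeat the proof of the upper bound in (\ref{eq:sandwich}), with $U$ the union of the $I_3(\nu)$, $\nu\in\mathcal N$. This gives $\|A'^{1/2}\Gamma(e^{u_{>m}})A'^{1/2}\|\le C/M$. Each $S_1^{1/2}$ is a seminorm, so $\Phi$ is a $CM^{-1/2}$-Lipschitz function of a standard normal vector. By Gaussian concentration,
\[
\Phi^2\le C\sum_\nu(r_\nu^2+1/M)+CM^{-1}\log n
\]
except with probability $n^{-d-4}$. Divide by $(Qm)^d$, and use (\ref{eq:osc}) and $M(Qm)^d\asymp N$. \hfill$\Box$

\subsection{Proof of Theorems \ref{thm:pass} and \ref{thm:risk}}

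\noindent{\bf PROOF of Theorem \ref{thm:pass}} We work on the event of Lemma \ref{lem:ideal}. From here on the argument is deterministic. Put
\[
Y=a\star X,\qquad G=e^{g/2},\qquad Z_\nu=e^{-g(\nu)}S_1(Y;\nu).
\]
By Lemma \ref{lem:filter} and (\ref{eq:tau}), $a$ approximates $e^{-v/2}$ with relative error at most $\tau$. Apply the same lemma to $\pm g/2$, regarded as a single term at level $m$. This gives polynomials $T_\pm$ of degree at most $\ell$ which approximate $G^{\pm1}$ with relative error at most $\tau$.

The spectral densities $e^{u-v}$ and $e^{u_{>m}}$ are at most $e^{2V}$. Hence the filters
\[
a-T_+e^{-u_{\le m}/2}\qquad\text{and}\qquad e^{-u_{\le m}/2}-T_-a
\]
have norm at most $Ce^V\tau$ in $L^2(f)$. Their shifts by $|t|\le n$ belong to the space in Lemma \ref{lem:ideal}(i). Consequently $Y-T_+\star Y^*$ and $Y^*-T_-\star Y$ are negligible on $|t|\le n$. For the same reason, $Y$ and $Y^*$ are $O(N^{1/2}e^V)$ there. Note also that $S_i(y;\nu)\le CN\max_{|t|\le n}y_t^2$.

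Apply Lemma \ref{lem:local} with $i=1$, $y=Y^*$ and $b=T_+-G(\nu)$, and divide by $G(\nu)\ge e^{-V/2}$. This gives
\begin{equation}\label{eq:up}
|Z_\nu^{1/2}-S_1^*(\nu)^{1/2}|\le C(e^{\Delta_\nu/2}-1)S_2^*(\nu)^{1/2}+\text{negligible}.
\end{equation}
Apply it again with $i=0$, $y=Y$ and $b=T_-$. This gives
\begin{equation}\label{eq:low}
S_0^*(\nu)^{1/2}\le Ce^{\Delta_\nu/2}Z_\nu^{1/2}+\text{negligible}.
\end{equation}
By Lemma \ref{lem:ideal}(ii) and $r_\nu\le V$, the last term in (\ref{eq:low}) is less than half the left hand side. The two inequalities therefore imply
\begin{equation}\label{eq:crude}
|\log Z_\nu|\le\Delta_\nu+r_\nu+C .
\end{equation}
If $\Delta_\nu+r_\nu>1$, this is at most $C(\Delta_\nu+r_\nu)$. If $\Delta_\nu+r_\nu\le1$, then $Z_\nu$ lies in a fixed compact subset of $(0,\infty)$, and (\ref{eq:up}) gives
\begin{equation}\label{eq:fine}
|Z_\nu^{1/2}-S_1^*(\nu)^{1/2}|\le C\Delta_\nu+1/N .
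\end{equation}
In both cases,
\[
|\log Z_\nu|\le C\big\{\Delta_\nu+r_\nu+|S_1^*(\nu)^{1/2}-1|\,\mathbf 1(r_\nu\le1)+1/N\big\}.
\]
Since $\Pi_m$ reproduces $g$,
\begin{equation}\label{eq:update}
v^+=u_{\le m}+\Pi_m\log Z .
\end{equation}
The theorem now follows from (\ref{eq:osc}) and Lemma \ref{lem:ideal}(iii). \hfill$\Box$

\vspace{2mm}
\noindent{\bf PROOF of Theorem \ref{thm:risk}} Fix $Q$ so that $C/Q\le1/2$ in Theorem \ref{thm:pass}, and put $C_1=2C_Q+2$. Let $\delta_L=\beta_L+\sigma_L$ for $L\ge1$, and $\delta_{1/2}=\beta_{1/2}$. Exchanging the order of summation gives
\begin{equation}\label{eq:budget}
\sum_{1\le L\le m}L^{1+d/2}(\delta_{L/2}+\delta_L)\le C(\D_m+m^{1+d/2}\sigma_m)\le C(c_2+c_1^{d+1})n .
\end{equation}
Choose $c_1,c_2\le1$ so that $2C_1$ times the right hand side is at most $\min(\gamma'n,c_0\ell)$. The events of Theorem \ref{thm:pass} for $L\le m$ then hold together with probability at least $1-n^{-d-2}$. We show by induction that, on their intersection, the algorithm does not stop at any $L\le m$, and
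\begin{equation}\label{eq:stage}
\|\uh_L-u\|_2\le C_1\delta_L\qquad(L\le m).
\end{equation}

This is true for $L=1/2$. At resolution $L$, the starting value satisfies $\|\uh_{L/2}-u_{\le L}\|_2\le\|\uh_{L/2}-u\|_2\le C_1\delta_{L/2}$. As long as Theorem \ref{thm:pass} applies, the $j$th iterate satisfies
\[
\|v-u_{\le L}\|_2\le2^{-j}C_1\delta_{L/2}+2C_Q\delta_L\le C_1(\delta_{L/2}+\delta_L),
\]
and hence $\|v-\uh_{L/2}\|_2\le2C_1(\delta_{L/2}+\delta_L)$. By (\ref{eq:budget}), both conditions on $v$ are preserved, so the theorem applies to every pass. After the last pass, $2^{-j}C_1\delta_{L/2}\le n^{-d}\le\sigma_L$. Adding $\|u_{>L}\|_2\le\beta_L$ gives (\ref{eq:stage}). For later use we record that
\begin{equation}\label{eq:cost}
\mathrm{cost}(\uh_m)\le C(\D_m+m^{1+d/2}\sigma_m).
\end{equation}

Put $b_L=\beta_{\min(L,m)}+nm^{-1-d/2}\mathbf 1(m<m_n)$, which is nonincreasing in $L$. By (\ref{eq:stage}) and (\ref{eq:trust}),
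\[
\|\uh_L-u\|_2\le C_1(b_L+\sigma_L)\qquad(1\le L\le m_n).
\]
Let $L_0$ be the smallest $L\geq1$ with $b_L\le\sigma_L$, or $m_n$ if there is none. Then $L_0$ passes the test in step 3, so $\widehat m\le L_0$ and
\[
\|\uh-u\|_2\le4C_1\sigma_{L_0}+C_1(b_{L_0}+\sigma_{L_0})\le C\min_L(b_L+\sigma_L).
\]
The last step uses the minimality of $L_0$ and $\sigma_{2L}\le2^{d/2}\sigma_L$. Off the event, the loss is at most $4n^2$, by (\ref{eq:trust}) and $\|u\|_2\le\D_m\le n$. This adds at most $4/N$ to the risk. \hfill$\Box$

\section{Proof of Theorems \ref{thm:rate} and \ref{thm:sharp}}\label{app:B}

In this appendix, constants may also depend on $s$. For $u\in\Cl(s,R)$ we have $\|u_{[L]}\|_2\le CRL^{-s}$. Thus, for $s>d/2$,
\begin{equation}\label{eq:sob}
\beta_m\le CRm^{-s},\qquad
\D_m\le\begin{cases}CRm^{1+d/2-s}&s<1+d/2,\\ CR&s>1+d/2.\end{cases}
\end{equation}
Since $R\ge1$, we also have $\rho_W\ge N^{-2s/(2s+d)}$. In particular, any power of $\log n$ divided by $N$ is $o(\rho_W)$.

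\subsection{A Bayesian lower bound}

We use the van Trees inequality (Gill and Levit, 1995), following the approach to Pinsker's bound of Belitser and Levit (1995). For a product prior with smooth, compactly supported factors, it states that the Bayes risk for $\theta_k$ is at least the reciprocal of the mean Fisher information plus the Fisher information of the $k$th factor.

\begin{lemma}\label{lem:vt}
For each $s>0$, $\M_n(s,R)\ge c\rho_W$ for all $R\geq1$ and $n$ large. If moreover $s>d/2$, $m_W=o(m_*)$, and the bound for $\D_m$ in (\ref{eq:sob}) is $o(n)$ for $m\asymp m_W$, then $\M_n\ge(1-o(1))\Pin_n$.
\end{lemma}
\noindent PROOF. Let $t_k^2=(2/N)\{(\kappa a_k)^{-1}-1\}_+$. Then $\sum a_k^2t_k^2=R^2$, $\max a_k^2t_k^2\le CR^2m_W^{-d}$, and
\[
\sum_{t_k>0}(N/2+t_k^{-2})^{-1}=\Pin_n .
\]
Fix $\epsilon\in(0,1/2)$. Let the $\zeta_k$ be independent, with a smooth symmetric density supported in some $[-A,A]$, variance at most $1$, and Fisher information at most $1+\epsilon$. Take the prior $\theta_k=(1-\epsilon)^{1/2}t_k\zeta_k$.

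Its support lies in $\Cl(s,AR)$. By Hoeffding's inequality, it puts mass at most $\exp(-c_\epsilon m_W^d)$ outside $\Cl(s,R)$. We may assume $\|\uh\|_2\le R$, so this mass contributes $O(R^2\exp(-c_\epsilon m_W^d))=o(\rho_W)$ to the Bayes risk. If the Fisher information for each $\theta_k$ is at most $BN/2$ on the support, where $B\geq1$, it follows that
\[
\M_n\ge\frac{1-\epsilon}{(1+\epsilon)B}\,\Pin_n-o(\rho_W).
\]
By Lemma \ref{lem:K}(i), $e_k^2\le2$ and $\int f\K=N$, we may always take $B=2$. This proves the first claim.

Under the further conditions, each $u$ in the support is a polynomial of degree at most $m\asymp m_W$ with $\D_m=o(n)$. Fix $\eta>0$, and apply Lemma \ref{lem:filter} to $u/2=\sum_Lu_{[L]}/2$. This gives a polynomial $T$ of degree at most $\eta n$ with $T^2=(1+o(1))f$ uniformly. For $P$ in the span defining $\K$, the product $PT$ has at most $(1+2\eta)^dN$ nonzero coefficients. Hence $|PT|^2\le(1+2\eta)^dN\int|PT|^2$, and so $f\K\le(1+o(1))(1+2\eta)^dN$. By Lemma \ref{lem:K}(i), we may take $B=(1+o(1))(1+2\eta)^d$. Let $\epsilon$ and $\eta$ tend to zero. \hfill$\Box$

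\subsection{The minimax rate}

\noindent{\bf PROOF of Theorem \ref{thm:rate}}

\noindent\underline{Upper bounds.} The estimator $0$ has risk at most $R^2$. By (\ref{eq:trust}), $\uh$ has risk $O(R^2)$ whenever $R\ge cn$. So suppose $s>d/2$ and $R\le cn$, with $c$ small. Let $m\le m_n$ be the largest level at which the bound for $\D_m$ in (\ref{eq:sob}) is at most $c_2n$.

If $m<m_n$, then $s<1+d/2$ and $m\asymp m_L$. Since $\sigma_m\le Cnm^{-1-d/2}$, Theorem \ref{thm:risk} with $L=m$ gives risk $O(\rho_L)$.

If $m=m_n$, then $m_W\le Cm_n$. For $s<1+d/2$ this follows from $m_L\ge cm_*$ and (\ref{eq:cross}). For $s>1+d/2$ it follows from $R\le n$. Theorem \ref{thm:risk} with $L\asymp m_W$ gives risk $O(\rho_W)$.

\vspace{1mm}
\noindent\underline{Invisible troughs.} Lemma \ref{lem:vt} gives the lower bound $\rho_W$. The other lower bounds use two points. If the divergence between two members of the class tends to zero, then $\M_n$ is at least a constant times their squared distance.

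Let $\chi$ be a smooth even function with values in $[0,1]$, equal to $1$ on $|x|\le1/2$ and to $0$ on $|x|\ge1$. For $\delta\le1$ we have $\|\chi(\cdot/\delta)\|_{H^s}\le C\delta^{d/2-s}$. This follows by differentiation for integer $s$, and by H\"older's inequality in between. For $\delta\le1/2$ and $H>0$, put
\[
u_0=-H\chi(\omega/\delta),\qquad u_1=u_0-H\chi(2\omega/\delta),\qquad f_i=e^{u_i}.
\]
Then $0\le f_0-f_1\le e^{-H}$, and $f_1=1$ whenever $|\omega_1|>\delta$.

We use the trigonometric Remez inequality (Borwein and Erd\'elyi, 1995, Theorem 5.1.2). It states that a real trigonometric polynomial of degree at most $n$, which is bounded by $1$ outside a set of Lebesgue measure $x\le\pi/2$, is bounded by $e^{4nx}$ everywhere. Apply it to $|P|^2$ as a function of $\omega_1$. Take as exceptional set $[-\delta,\delta]$, together with the points at which $|P|^2$ exceeds $n$ times its integral over $|\omega_1|>\delta$. This set has measure at most $2\delta+2\pi/n$. Integrating over the other coordinates gives
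\[
\int|P|^2\le Cne^{8n\delta}\int_{|\omega_1|>\delta}|P|^2 .
\]
Since $|P|^2\le N\int|P|^2$, we get $\K(\cdot;f_1)\le CnNe^{8n\delta}$. By Lemma \ref{lem:K}(ii), the divergence tends to zero provided $H\ge9n\delta$ and $n\delta\ge\log^2n$. The squared distance is of order $H^2\delta^d$, and $\|u_i\|_{H^s}\le CH\delta^{d/2-s}$.

For $s<1+d/2$ and $R\le n$, take $\delta=c/m_L$ and $H=9n\delta$. Both functions lie in $\Cl(s,R)$ if $c$ is small, and $H^2\delta^d\asymp\rho_L$. If $n\delta<\log^2n$, then $\rho_L=o(\rho_W)$ and there is nothing to prove.

For any $s$ and $R\ge Cn$, take $\delta=1/2$ and $H=cR$. This gives the lower bound $R^2$. In (ii), the range $n\le R\le Cn$ follows by monotonicity in $R$.

\vspace{1mm}
\noindent\underline{A blinding peak.} Let $s<d/2$, and fix $n$ and $R$. For $\delta\le1/2$ put
\[
u_0=H\chi(\omega/\delta),\qquad u_1=u_0+cR\{1-\chi(\omega)\}.
\]
Then $0\le f_1-f_0\le e^{cR}$. The matrix $\Gamma(\mathbf 1_{|\omega|\le\delta/2})$ is positive definite, with eigenvalues at most one. Its determinant is an analytic function of $\delta$. So its smallest eigenvalue is at least $\delta^j$ for small $\delta$, for some $j$ depending on $n$ and $d$. Hence $\K(\cdot;f_0)\le Ne^{-H}\delta^{-j}$.

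Take $H=(j+1)\log(1/\delta)$ and let $\delta\to0$. The divergence tends to zero by Lemma \ref{lem:K}(ii). Also $\|u_0\|_{H^s}\le CH\delta^{d/2-s}\to0$. Thus, for small $c$, both functions eventually lie in $\Cl(s,R)$, and their squared distance is of order $R^2$. \hfill$\Box$

\subsection{The exact constant}

\noindent{\bf PROOF of Theorem \ref{thm:sharp}} The limit $\infty$ follows from Theorem \ref{thm:rate}(ii) and (\ref{eq:cross}), together with $R^2/\rho_W=m_W^{2s}\to\infty$ when $R\geq n$. In the other cases we have, for any $m\asymp m_W$ and uniformly over the class,
\begin{equation}\label{eq:small}
R=o(n),\qquad m=o(m_*),\qquad\D_m+m^{1+d/2}\sigma_m=o(n).
\end{equation}
For (i) this follows from (\ref{eq:cross}) and (\ref{eq:sob}). For (ii) it follows from (\ref{eq:sob}) and $m_W^{2s+d}=o(n^{d+2})$. Lemma \ref{lem:vt} gives the lower bound, so it remains to construct an estimator.

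Fix a large $A$, and choose $m$ with $Am_W\le m<2Am_W$. Then $\lambda_k=0$ for $|k|>m$. Starting from $v=\uh_m$, make one further pass (\ref{eq:pass}) with a small $\eta$ and a large $Q$. These are new parameters, distinct from those used to compute $\uh_m$. Multiply the coefficient of $e_k$ in $v^+$ by $\lambda_k$, and project the result on the $L^2$ ball of radius $R$. If the pass is not defined, return $0$.

By (\ref{eq:stage}), (\ref{eq:cost}) and (\ref{eq:small}), $v$ satisfies the conditions of Theorem \ref{thm:pass} for the new parameters when $n$ is large. Moreover $\|g\|_2^2\le CA^d\rho_W$. Both statements hold except with probability $n^{-d-2}$.

The field $\varepsilon=e^{-u/2}\star X$ is white noise, and $Y^*=e^{u_{>m}/2}\star\varepsilon$. Write $S^0_\nu=S_1(\varepsilon;\nu)$ and
\[
\log Z_\nu=(S^0_\nu-1)+E_\nu .
\]
Let $\Omega$ be the intersection of the events above with the event that $1/4\le S_\nu^0\le4$ for all $\nu$. The proof of Lemma \ref{lem:ideal}(ii) shows that $P(\Omega^c)=O(n^{-d-2})$. So $\Omega^c$ contributes $O(1/N)$ to the risk. On $\Omega$, (\ref{eq:crude}) and (\ref{eq:fine}) give
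\[
|E_\nu|\le C\big\{\Delta_\nu+r_\nu+S_1(Y^*-\varepsilon;\nu)^{1/2}\,\mathbf 1(r_\nu\le1)+(S_\nu^0-1)^2+1/N\big\}.
\]
The field $Y^*-\varepsilon$ has spectral density $(e^{u_{>m}/2}-1)^2$. By (\ref{eq:tau}), $\Ex S_1(Y^*-\varepsilon;\nu)\le Cr_\nu^2+1/N$ when $r_\nu\le1$. Also $\Ex(S_\nu^0-1)^4\le C/M^2=o(\rho_W)$, because $1/M\le C(QA)^d\rho_W$ and $\rho_W\to0$. Using (\ref{eq:osc}) and (\ref{eq:sob}),
\begin{equation}\label{eq:rem}
\Ex[\mathbf 1_\Omega\avg E_\nu^2]\le\{C(A^dQ^{-2}+A^{-2s})+o(1)\}\rho_W ,
\end{equation}
where $C$ does not depend on $A$, $\eta$ or $Q$.

By (\ref{eq:update}), the coefficient of $e_k$ in $v^+$ is $\theta_k+\xi_k+\avg(Ee_k)$, where $\xi_k=\avg\{(S^0-1)e_k\}$ has mean zero. We can write
\[
\avg(S^0e_k)=\frac{\int\phi\,|\F(w_1\varepsilon)|^2}{\sum_tw_{1,t}^2},\qquad
\phi=\avg\Big\{e_k(\nu)\frac{\mathbf 1_{I_1(\nu)}}{|I_1(\nu)|}\Big\}.
\]
The weights $\mathbf 1_{I_1(\nu)}/|I_1(\nu)|$ average to one almost everywhere, so Jensen's inequality gives $\|\phi\|_2\le1$. The variance of a Gaussian quadratic form is twice the squared Frobenius norm of its matrix. Since $w_1\le1$, and $w_1=1$ on $|t|\le n'-3\ell$,
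\[
\var\,\xi_k\le\frac{2}{\sum_tw_{1,t}^2}\le(1+C\eta)\frac2N .
\]
The estimator with coefficients $\lambda_k(\theta_k+\xi_k)$ therefore has risk at most $(1+C\eta)\Pin_n$ on $\Cl(s,R)$. The remaining term has squared norm at most $\avg E_\nu^2$, and the projection does not increase the loss. By Minkowski's inequality and (\ref{eq:rem}),
\[
\limsup_n(\M_n/\Pin_n)^{1/2}\le(1+C\eta)^{1/2}+C(A^dQ^{-2}+A^{-2s})^{1/2}.
\]
Let $Q\to\infty$, then $A\to\infty$ and $\eta\to0$. \hfill$\Box$

\end{document}
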